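\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\newcommand{\CC}{\mathcal C}

\begin{document}
\title[Centralizers restricted at a set of primes]{Profinite groups in which centralizers of $\pi$-elements are restricted at a set of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Acciarri and Shumyatsky proved that if every $\pi$-element of a profinite group $G$ has finite or open centralizer, then some open subgroup of $G$ has a central Hall $\pi$-subgroup. Given sets of primes $\pi\subseteq\rho$, we assume only that for each $\pi$-element $x$ either the $\pi$-part of the order of $C_G(x)$ or the $\rho$-part of its index is finite. We show that this happens if and only if there is an open normal subgroup $N$ such that each $C_N(x)$ has $\pi'$-order or $\rho'$-index in $N$. Moreover, $N$ has a Hall $\pi$-subgroup which is abelian apart from extraspecial direct factors of orders $27$ and $125$, and such factors do occur. The theorem of Acciarri and Shumyatsky follows on taking $\rho$ to be the set of all primes.
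\end{abstract}

\maketitle

\section{Introduction}

Following Shalev \cite{shalev}, one says that the centralizer of an element is restricted if its order or its index is finite. Shalev proved that a profinite group all of whose centralizers are restricted has an open abelian subgroup. Later work imposes the condition on special elements only. Detomi, Morigi and Shumyatsky treated values of multilinear commutator words \cite{dms} and uniform commutators \cite{dms2}. Acciarri and Shumyatsky treated $p$-elements \cite{AS1} and, recently, $n$th powers \cite{AS3}. For $\pi$-elements, where $\pi$ is a set of primes, the strongest result known to us is the main theorem of \cite{AS2}.

\begin{theorem}[Acciarri and Shumyatsky]\label{old}
If every $\pi$-element of a profinite group $G$ has finite or open centralizer, then some open subgroup of $G$ is the direct product of an abelian pro-$\pi$ group and a pro-$\pi'$ group.
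\end{theorem}

The hypothesis of Theorem \ref{old} constrains the order or the index of a centralizer at all primes. In this paper we ask what remains true when it is imposed only at the primes in $\pi$, or in some set $\rho$ containing $\pi$. Orders and indices are understood as supernatural numbers \cite[Section 2.3]{rz}, and $n_\rho$ denotes the $\rho$-part of $n$.

The main obstacle is that the intersection of two subgroups of $\rho'$-index may have index with infinite $\rho$-part. Thus information on the centralizers of $x$ and $y$ gives no control of the centralizer of $xy$, and the BFC-type arguments of \cite{AS2} are not available. We replace them by a result on cosets in finite groups. Call $x\in G$ \emph{$\rho$-central} in $G$ if $[G:C_G(x)]_\rho=1$, that is, if $x$ centralizes a Sylow $q$-subgroup of $G$ for each $q\in\rho$.

\begin{theorem}\label{main1}
Let $\pi\subseteq\rho$ be sets of primes. Let $G=N\langle a\rangle$ be a finite group, where $N$ is a normal subgroup and $a$ is a $\pi$-element. The following are equivalent.
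\begin{enumerate}
\item Every $\pi$-element of the coset $aN$ is $\rho$-central in $G$.
\item The element $a$ is $\rho$-central in $G$, and every $\pi$-element of $N$ is $\rho$-central in $N$.
\item Every $\pi$-element of $G$ is $\rho$-central in $G$.
\end{enumerate}
\end{theorem}

The proof uses theorems of Gross, Glauberman and Goldschmidt, and depends on the classification of finite simple groups. We combine Theorem \ref{main1} with the work of Navarro, Solomon and Tiep \cite{nst} and of Beltr\'an et al.\ \cite{hallsub} on class sizes to obtain our main result.

\begin{theorem}\label{main2}
Let $\pi\subseteq\rho$ be sets of primes and $G$ a profinite group. The following are equivalent.
\begin{enumerate}
\item For each $\pi$-element $x\in G$, at least one of $|C_G(x)|_\pi$ and $[G:C_G(x)]_\rho$ is finite.
\item There is an open normal subgroup $N$ such that, for each $\pi$-element $x\in G$, at least one of $|C_N(x)|_\pi$ and $[N:C_N(x)]_\rho$ equals $1$.
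\end{enumerate}
If $N$ is as in {\rm(2)}, then all $\pi$-elements of $N$ are $\rho$-central in $N$. Furthermore, $N$ has a Hall $\pi$-subgroup $A\times E$, where $A$ is abelian and $E$ is a Cartesian product of extraspecial groups of order $p^3$ and exponent $p$, with $p\in\{3,5\}$. We have $E=1$ if $2\in\rho$, if $3,5\notin\pi$, or if $G$ is prosoluble.
\end{theorem}

If $\rho$ is the set of all primes, the $\pi$-elements of $N$ form a central Hall subgroup, which is a direct factor by the Schur--Zassenhaus theorem. This gives Theorem \ref{old}, with ``finite'' weakened to ``having an open pro-$\pi'$ subgroup''. At the other extreme, for $\rho=\pi$, no assumption is made at the primes outside $\pi$, and $G$ still has an open subgroup with a Hall $\pi$-subgroup of nilpotency class at most $2$. In this case there need be no open subgroup with a normal Hall $\pi$-subgroup, as an infinite Cartesian power of $A_5$ shows for $\pi=\{2\}$.

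The factor $E$ cannot be dropped for either prime (Example \ref{ex1}). Theorem \ref{main2} applies in particular under the symmetric hypothesis that one of $|C_G(x)|_\rho$ and $[G:C_G(x)]_\rho$ is finite for each $\pi$-element $x$. For nonempty $\rho$, this hypothesis forces an open subgroup whose $\pi$-elements are $\rho$-central precisely when $\pi\subseteq\rho$ (Example \ref{ex2}).

Our methods are not quantitative, and we leave the following question open.
\medskip

\noindent{\it Let $G$ be a finite group with $[G:C_G(x)]_\pi\leq n$ for all $\pi$-elements $x$. Is there a $\pi$-subgroup $H$ such that $[G:H]_\pi$ and $|H'|$ are bounded in terms of $n$?}
\medskip

Section 2 deals with Theorem \ref{main1}, and Section 3 with Theorem \ref{main2} and the examples. The sets $\pi\subseteq\rho$ are fixed until we reach the examples.

\section{Proof of Theorem \ref{main1}}

All groups in this section are finite, and $x_p$ is the $p$-part of an element $x$. Powers, conjugates and homomorphic images of $\rho$-central elements are $\rho$-central. A $p$-central element of $G$ centralizes a Sylow $p$-subgroup of each subnormal subgroup; in particular it centralizes $O_p(G)$. If $a$ is a $\pi$-element and $N$ is normal, then $aN$ contains the $\pi$-part of each of its elements. Hence every $\pi$-element in a homomorphic image of $aN$ lifts to a $\pi$-element of $aN$.

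We identify a nonabelian simple group with its group of inner automorphisms. The following facts are known.

\begin{proposition}\label{aut}
Let $S$ be a nonabelian simple group, $T\neq1$ a Sylow $p$-subgroup of $S$, and $\alpha\in\operatorname{Aut}(S)$ a $p$-element centralizing $T$.
\begin{enumerate}
\item If $p$ is odd, then $\alpha\in S$.
\item If $p=2$, then $(\alpha z)^2=1$ for some $z\in Z(T)$.
\end{enumerate}
\end{proposition}

Part (1) is due to Gross \cite{gross}. Part (2) goes back to Glauberman \cite[Theorem 10]{gl}, and can be read off from \cite{gll} as follows. By \cite[Theorem 1.2]{gll} one can choose $z$ so that $t=(\alpha z)^2$ acts trivially on the centric linking system of $S$. By \cite[Theorem 1.4]{gll} the automorphism $t$ is inner, so $t\in Z(T)$. As it acts trivially on the linking system, $t$ is conjugate to no other element of $T$, and the $Z^*$-theorem gives $t=1$.

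We also need a consequence of Goldschmidt's theorem \cite[Theorem A]{gold}. Recall that a subgroup $A$ of a Sylow subgroup $P$ of $G$ is strongly closed if $A^g\cap P\leq A$ for all $g\in G$.

\begin{proposition}\label{goldschmidt}
Suppose that $O_{2'}(G)=1$ and that $G$ is the normal closure of a strongly closed abelian subgroup of a Sylow $2$-subgroup. Then $G$ is a central product of an abelian $2$-group and quasisimple groups.
\end{proposition}

The next proof adapts to cosets the idea behind the theorem of Camina and Herzog \cite{ch} that a group whose $2$-elements are $2$-central has abelian Sylow $2$-subgroups; see also \cite{henke}.

\begin{lemma}\label{inner}
In the situation of Proposition \ref{aut}, suppose that every $p$-element of $\alpha S$, or every $p$-element of $S$, centralizes some Sylow $p$-subgroup of $S$. Then $\alpha\in S$.
\end{lemma}

\begin{proof}
Assume that $\alpha\notin S$. By Proposition \ref{aut} we have $p=2$ and may take $\alpha$ to be an involution. Then $P=T\times\langle\alpha\rangle$ is a Sylow $2$-subgroup of the almost simple group $G=S\langle\alpha\rangle$.

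Suppose that two involutions of $T$ do not commute. They generate a dihedral group of order at least $8$, so some $w\in T$ of order $4$ is inverted by some $u\in T$. The element $\alpha w$ also has order $4$ and is inverted by $u$. Thus $[N_S(\langle x\rangle):C_S(x)]=2$ both for $x=w$ and for $x=\alpha w$. Neither element then centralizes a Sylow $2$-subgroup of $S$, contrary to the hypothesis.

Hence the involutions of $P$ generate an elementary abelian subgroup, which is clearly strongly closed. Its normal closure contains $S$ and $\alpha$, so it is $G$. Proposition \ref{goldschmidt} gives $G=F^*(G)=S$, a contradiction.
\end{proof}

\begin{lemma}\label{zstar}
Let $N$ be a normal subgroup of $G$ with $G/N$ abelian. Let $P$ be a Sylow $p$-subgroup generated by $p$-central elements of $G$, and let $c\in Z(P)$. Suppose that all $p$-elements of $cN$, or all $p$-elements of $N$, are $p$-central in $G$. Then some element of $P\cap cN$ is central in $G$ modulo $O_{p'}(G)$.
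\end{lemma}

\begin{proof}
The hypotheses pass to $G/O_{p'}(G)$, and $P\cap cN=c(P\cap N)$ maps onto the corresponding set in this quotient. So we assume that $O_{p'}(G)=1$. The subgroup $V=O_p(G)=F(G)$ is centralized by all $p$-central elements, whence $V\leq Z(P)$.

Let $L$ be a component of $G$. Then $L=L'\leq N$, and $p$ divides the order of $S=L/Z(L)$. The element $c$ centralizes the Sylow subgroup $P\cap L$ of $L$, which is not contained in $Z(L)$. Since distinct components commute, $L^c=L$. Let $\alpha$ be the automorphism of $S$ induced by $c$. The $p$-elements of $\alpha S$ are induced by $p$-elements of $cL\subseteq cN$, and those of $S$ by $p$-elements of $L\leq N$. By Lemma \ref{inner}, $\alpha$ is inner. As $L$ is perfect, $c$ induces an inner automorphism of $L$ as well.

It follows that the product of the components contains an element $e$ such that $v=ce$ centralizes every component. Both $c$ and $e$ centralize $V$, so
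$$v\in C_G(F^*(G))=Z(F^*(G))\leq V.$$
Since $V\leq Z(P)$, the number $k$ of conjugates of $v$ is prime to $p$. All of them lie in $V\cap cN$. Their product $z$ therefore belongs to $Z(G)\cap V\cap c^kN$. If $kl\equiv1\pmod{|P|}$, then $z^l$ is the required element.
\end{proof}

Say that $b\in G$ is \emph{strongly $\rho$-central} if $C_D(b)$ has $\rho'$-index in $G$ for every subgroup $D$ of $\rho'$-index that contains $b$. Such an element is $\rho$-central, and its conjugates are strongly $\rho$-central. If $b$ and $b'$ are commuting strongly $\rho$-central elements of coprime orders, then $bb'$ is strongly $\rho$-central. Indeed, a subgroup $D$ containing $bb'$ contains both factors, and we apply the definition first to $D$ and $b$, and then to $C_D(b)$ and $b'$.

\begin{lemma}\label{strong}
Let $K$ be a normal $p'$-subgroup of $G$, and $R$ a $p$-subgroup generated by $\rho$-central elements of $G$. If $b\in R$ is central in $G$ modulo $K$, then $b$ is strongly $\rho$-central.
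\end{lemma}

\begin{proof}
Fix $q\in\rho$. When a $p$-group acts on a $p'$-group, invariant Sylow $q$-subgroups exist and are conjugate under the fixed-point subgroup \cite[Theorem 6.2.2]{go}. Consequently, a $p$-element that centralizes one Sylow $q$-subgroup of $K$ centralizes every Sylow $q$-subgroup of $K$ that it normalizes. Applying this to the generators of $R$, we see that $R$ centralizes an $R$-invariant Sylow $q$-subgroup of $K$. Hence $b$ centralizes every $b$-invariant Sylow $q$-subgroup of $K$.

Let $D$ be a subgroup of $\rho'$-index containing $b$, and put $K_0=D\cap K$. The index $[K:K_0]=[KD:D]$ is prime to $q$. So a $b$-invariant Sylow $q$-subgroup of $K_0$ is Sylow in $K$ and is centralized by $b$. The subgroup $K_0\langle b\rangle$ is normal in $D$, and $[N_D(\langle b\rangle),b]\leq\langle b\rangle\cap K=1$. By the Frattini argument, $D=K_0C_D(b)$. Therefore $[D:C_D(b)]=[K_0:C_{K_0}(b)]$ is prime to $q$.
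\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Clearly (3) implies (1) and (2). Assume (1) or (2); in both cases $a$ is $\rho$-central. We first find a strongly $\rho$-central $\pi$-element in $aN$.

Let $p\in\pi$. Since $p\in\rho$, there is a Sylow $p$-subgroup $P$ of $G$ inside $C_G(a)$. We have $a_p\in Z(P)$ and $P=\langle a_p\rangle P_0$, where $P_0=P\cap N$. Take $y\in P_0$. Under (1), the $\pi$-element $ay$ is $\rho$-central, and hence so is its $p$-part $a_py$. Under (2), $y$ is $\rho$-central in $G$, because $a\in C_G(y)$ gives $[G:C_G(y)]=[N:C_N(y)]$. In either case $P$ is generated by $\rho$-central elements of $G$.

Every $p$-element of $a_pN$ has a conjugate in $a_pP_0$, and every $p$-element of $N$ has a conjugate in $P_0$. So Lemma \ref{zstar} applies with $c=a_p$. By Lemma \ref{strong} with $R=P$, the coset $a_pN$ contains a strongly $\rho$-central $p$-element.

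Choose such elements successively for the primes dividing the order of $a$, so that they commute. This is possible because the product of those already chosen is strongly $\rho$-central, and hence centralizes a Sylow subgroup for the next prime. The product $b$ of all of them is a strongly $\rho$-central $\pi$-element of $aN$.

Next, let $y$ be a $\pi$-element of $C_G(b)$. As $bN$ generates $G/N$, we can choose $k$ so that the $\pi$-element $x=yb^k$ lies in $aN$ under (1), and in $N$ under (2). Then $x$ is $\rho$-central in $G$; under (2) we use here that $b\in C_G(x)$, so that $G=NC_G(x)$. Since $b$ is strongly $\rho$-central, $C_G(x)\cap C_G(b)$ has $\rho'$-index. This subgroup centralizes $y$, so $y$ is $\rho$-central.

It remains to show that every $\pi$-element $y\in G$ has a conjugate in $C_G(b)$. We use induction on the number of primes dividing the order of $y$. Let $q$ be one of them and write $y=y_qy'$. By induction we may assume that $y'\in C_G(b)$. By the previous paragraph $D=C_G(y')$ has $\rho'$-index, and it contains $b$ and $y_q$. Thus $C_D(b)$ contains a Sylow $q$-subgroup of $D$. For a suitable $d\in D$ we obtain $y^d=y_q^dy'\in C_G(b)$, which proves (3).
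\end{proof}

\section{Proof of Theorem \ref{main2}}

From now on groups are profinite, subgroups are closed and homomorphisms are continuous. Write $i_N(x)=[N:C_N(x)]_\rho$.

\begin{lemma}\label{index}
Let $x\in G$, and let $U$ range over the open normal subgroups of $G$.
\begin{enumerate}
\item The numbers $i_{G/U}(xU)$ are directed under divisibility, and their least common multiple is $i_G(x)$.
\item The product $i_{G/U}(xU)\,i_U(x)$ divides $i_G(x)$.
\item If $C\leq G$ and $[G:C]_\rho$ is finite, then $[U:U\cap C]_\rho=1$ for all sufficiently small $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The preimages of the subgroups $C_{G/U}(xU)$ decrease with $U$ and intersect in $C_G(x)$. By compactness, every open subgroup containing $C_G(x)$ contains one of them. This gives (1). Parts (2) and (3) follow from the formula $[G:C]=[G:UC][U:U\cap C]$, since $[G:C]$ is the least common multiple of the indices $[G:UC]$.
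\end{proof}

Let $\CC(\pi,\rho)$ be the class of profinite groups in which all $\pi$-elements are $\rho$-central. By Lemma \ref{index} this class is closed under taking open normal subgroups, and a group belongs to it if and only if all its finite quotients do. Passing to finite quotients also shows that Theorem \ref{main1} holds for a profinite group $N\langle a\rangle$ with $N$ open and normal.

Call a finite simple group \emph{$p$-exceptional} if $p=3$ and it is $Ru$, $J_4$ or ${}^2F_4(q)'$ with $9\nmid q+1$, or if $p=5$ and it is $Th$. Its Sylow $p$-subgroups are then extraspecial of order $p^3$ and exponent $p$, and its elements of order $p$ form a single conjugacy class. Part (1) below is from \cite[Theorem B]{hallsub}, and part (2) is from \cite{nst}; see also \cite{brough}.

\begin{proposition}\label{finite}
Let $G$ be a finite group.
\begin{enumerate}
\item If all $p$-elements of $G$ are $q$-central whenever $p,q\in\pi$ are distinct, then $G$ has a nilpotent Hall $\pi$-subgroup.
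\item If all $p$-elements of $G$ are $p$-central, then $O^{p'}(G/O_{p'}(G))=D\times B$, where $D$ is a possibly empty direct product of $p$-exceptional simple groups and $B$ has abelian Sylow $p$-subgroups.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{hall}
Every $N\in\CC(\pi,\rho)$ has a Hall $\pi$-subgroup $A\times E$, with $A$ and $E$ of the form described in Theorem \ref{main2}. If $2\in\rho$, if $3,5\notin\pi$, or if $N$ is prosoluble, then $E=1$.
\end{lemma}

\begin{proof}
By Proposition \ref{finite}(1) and an inverse limit argument, $N$ has a pronilpotent Hall $\pi$-subgroup. So it suffices to describe a Sylow $p$-subgroup $P$ of $N$ for $p\in\pi$.

For a finite quotient $\overline N=N/U$ write
$$M_U=O^{p'}(\overline N/O_{p'}(\overline N))=D_U\times B_U$$
as in Proposition \ref{finite}(2). If $V\leq U$, there is a natural epimorphism $M_V\to M_U$. The image of $B_V$ is normal and has abelian Sylow $p$-subgroups. It therefore meets $D_U$ trivially and lies in $C_{M_U}(D_U)=B_U$. The image of $D_V$ lies in $D_U$, since $B_U$ has no $p$-exceptional subgroups. Hence $\varprojlim M_U=D\times B$, where $D$ is a Cartesian product of $p$-exceptional groups and $B$ has abelian Sylow $p$-subgroups. As $PU/U$ maps isomorphically onto a Sylow subgroup of $M_U$, the group $P$ is isomorphic to a Sylow $p$-subgroup of $D\times B$. This proves the first statement.

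If $E\neq1$, then for some $p\in\pi\cap\{3,5\}$ a finite quotient of $N$ has a $p$-exceptional composition factor $S$. The elements of order $p$ in $S$ are $\rho$-central in $S$. They are also conjugate to their inverses, so their class size is even. Thus $2\notin\rho$.
\end{proof}

As in \cite{shalev} and \cite{AS2}, we use Baire's theorem to find a suitable coset. Choosing an element whose class size has maximal $\rho$-part then brings us to the situation of Theorem \ref{main1}.

\begin{lemma}\label{baire}
If $i_G(x)$ is finite for every $\pi$-element $x\in G$, then $G$ has an open normal subgroup in $\CC(\pi,\rho)$.
\end{lemma}

\begin{proof}
The set $X$ of $\pi$-elements is closed in $G$. It is the union of the sets $\{x\in X: i_G(x)\leq k\}$ for $k\geq1$, and these are closed by Lemma \ref{index}(1). By Baire's theorem, $i_G$ is bounded on a nonempty relatively open subset $Y$ of $X$. Let $m=i_G(a)$ be its largest value on $Y$, where $a\in Y$. Choose an open normal subgroup $N$ with $aN\cap X\subseteq Y$ and $i_{G/N}(aN)=m$. For $x\in aN\cap X$, Lemma \ref{index}(2) gives
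$$m\cdot i_N(x)\leq i_G(x)\leq m.$$
So $i_N(x)=1$, that is, $x$ is $\rho$-central in $N\langle x\rangle=N\langle a\rangle$. Theorem \ref{main1} shows that $N\in\CC(\pi,\rho)$.
\end{proof}

\begin{lemma}\label{extend}
Suppose that $G$ has an open normal subgroup in $\CC(\pi,\rho)$, and let $a$ be a $\pi$-element with $i_G(a)$ finite. Then $U\langle a\rangle\in\CC(\pi,\rho)$ for some open normal subgroup $U$.
\end{lemma}

\begin{proof}
For small $U$ we have $U\in\CC(\pi,\rho)$ and, by Lemma \ref{index}(3), $i_U(a)=1$. So $U\langle a\rangle$ satisfies condition (2) of Theorem \ref{main1}.
\end{proof}

Herfort \cite{herfort} proved that only finitely many primes divide the order of a torsion profinite group. We need a version for $\pi$-elements.

\begin{lemma}\label{primes}
If infinitely many primes in $\pi$ divide $|G|$, then $G$ has a $\pi$-element of infinite order.
\end{lemma}

\begin{proof}
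Choose open normal subgroups $G=N_0>N_1>\cdots$ and distinct primes $p_j\in\pi$ with $p_j$ dividing $[N_{j-1}:N_j]$. Starting from $H_0=1$, we construct $\pi$-subgroups $H_j\leq G/N_j$ such that $p_j$ divides $|H_j|$ and $H_j$ maps onto $H_{j-1}$.

Let $R$ be the preimage of $H_{j-1}$ in $G/N_j$, and $P$ a Sylow $p_j$-subgroup of $K=N_{j-1}/N_j$. Then $R=KN_R(P)$. Take $M\leq N_R(P)$ minimal subject to $R=KM$. We have $M\cap K\leq\Phi(M)$, so $M$ is a $\pi$-group, and we put $H_j=MP$.

By Herfort's theorem the pro-$\pi$ subgroup $\varprojlim H_j$ of $G/\bigcap N_j$ has an element of infinite order. This element lifts to a $\pi$-element of $G$.
\end{proof}

The first half of the next proof follows the case division used in \cite{AS2}.

\begin{proposition}\label{virtual}
If $G$ satisfies condition {\rm(1)} of Theorem \ref{main2}, then $G$ has an open normal subgroup in $\CC(\pi,\rho)$.
\end{proposition}

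\begin{proof}
The hypothesis is inherited by open subgroups, and it is enough to prove the conclusion for one of them. We first arrange that
\begin{equation}\label{primary}
i_G(x)\text{ is finite whenever $p\in\pi$ and $x$ is a $p$-element.}\tag{$*$}
\end{equation}

Suppose that $G$ has a $\pi$-element $u$ of infinite order. Then $|C_G(u)|_\pi$ is infinite, so $i_G(u)$ is finite, and $i_N(u)=1$ for some open normal subgroup $N$. If $p\in\pi$, every $p$-element $x\in N$ has a conjugate in $C_N(u)$. Hence $|C_G(x)|_\pi$ is infinite, and so $i_G(x)$ and $i_N(x)$ are finite. Replacing $G$ by $N$ we obtain \eqref{primary}.

Suppose instead that all $\pi$-elements have finite order. By Lemma \ref{primes} we may pass to an open normal subgroup and assume that, for each $p\in\pi$, the Sylow $p$-subgroups are trivial or infinite. A nontrivial $p$-element $x$ then lies in an infinite torsion pro-$p$ subgroup $P$, which is locally finite by Zelmanov's theorem \cite{zel}. Every open normal subgroup of $P$ contains a nontrivial finite $x$-invariant subgroup, and hence a nontrivial element of $C_P(x)$. Thus $C_P(x)$ is infinite, and again \eqref{primary} holds.

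By Lemma \ref{baire}, it now suffices to show that $i_G(x)$ is finite for every $\pi$-element $x$. For elements of infinite order this is immediate from the hypothesis. For elements of finite order we use induction on the number of prime divisors of the order. Let $p$ be one of them, write $x=x_px'$, and put $D=C_G(x')$. Then $C_G(x)=C_D(x_p)$, and $[G:D]_\rho$ is finite by induction.

Assume that the Sylow $p$-subgroups of $G$ are infinite. Since $p\in\rho$, so are those of $D$. By \eqref{primary} we can apply Lemmas \ref{baire} and \ref{extend} with $\{p\}$ in place of $\pi$. They give an open normal subgroup $U$ with $U\langle x_p\rangle\in\CC(\{p\},\rho)$. A Sylow $p$-subgroup of $D\cap U\langle x_p\rangle$ containing $x_p$ is infinite, and it is nilpotent by Lemma \ref{hall}. Its centre meets each of its open normal subgroups nontrivially, and so is infinite. Thus $|C_G(x)|_\pi$ is infinite, and $i_G(x)$ is finite by hypothesis.

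Assume finally that the Sylow $p$-subgroups of $G$ are finite. By \eqref{primary} and Lemma \ref{index}(3) there is an open normal pro-$p'$ subgroup $K$ with $[K:K\cap D]_\rho=i_K(x_p)=1$. The subgroup $D_1=(K\cap D)\langle x_p\rangle$ has $\rho'$-index in $K\langle x_p\rangle$. Lemma \ref{strong}, with $R=\langle x_p\rangle$, applies in each finite quotient of $K\langle x_p\rangle$. Together with Lemma \ref{index}(1) it yields $i_{D_1}(x_p)=1$. Since $[G:D_1]_\rho$ is finite and $C_{D_1}(x_p)\leq C_G(x)$, the number $i_G(x)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (2) implies (1). If $N$ is as in (2) and $x\in N$ is a nontrivial $\pi$-element, then $|C_N(x)|_\pi\neq1$, so $i_N(x)=1$. Thus $N\in\CC(\pi,\rho)$, and Lemma \ref{hall} gives the statements on Hall subgroups.

Assume (1). By Proposition \ref{virtual}, $G$ has an open normal subgroup $M\in\CC(\pi,\rho)$. For each $\pi$-element $a$ we shall find an open normal subgroup $N_a$ such that every $\pi$-element $x\in aN_a$ satisfies
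$$|C_{N_a}(x)|_\pi=1\quad\text{or}\quad i_{N_a}(x)=1.$$
Each of these equalities persists when $N_a$ is replaced by a smaller open normal subgroup. Finitely many cosets $aN_a$ cover the compact set of $\pi$-elements, so the intersection of the corresponding $N_a$ will satisfy (2).

If $i_G(a)$ is finite, Lemma \ref{extend} provides $N_a$. So let $|C_G(a)|_\pi$ be finite; in particular $a$ has finite order. We use a theorem of P.~Hall \cite[Theorem D5]{ph}: if a finite group has a normal subgroup with a nilpotent Hall $\pi$-subgroup and soluble quotient, then it has a Hall $\pi$-subgroup containing a conjugate of every $\pi$-subgroup. By Lemma \ref{hall} and an inverse limit argument, $M\langle a\rangle$ has a Hall $\pi$-subgroup $W$ containing a conjugate of each of its pro-$\pi$ subgroups. We choose $W$ to contain $a$. Then $H=W\cap M$ is conjugate to the Hall subgroup of $M$ given by Lemma \ref{hall}, so we can write $H=A\times E$.

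Put $Z=Z(H)$. The group $C_H(a)$ is finite, and we claim that $C_{H/Z}(a)$ is finite too. The set $\Omega=\{h\in H:h^{15}=1\}$ is a locally finite characteristic subgroup containing $E$, so $H=\Omega Z$. Any finite subset of $C_{H/Z}(a)$ therefore lies in the image of a finite $a$-invariant subgroup $B\leq\Omega$. The claim follows from
$$|C_{B/(B\cap Z)}(a)|\leq|C_B(a)|\leq|C_H(a)|.$$

Choose $N_a\leq M$ so that $N_a\cap C_H(a)=1$ and the image of $N_a\cap H$ in $H/Z$ meets $C_{H/Z}(a)$ trivially. Let $x\in aM$ and $y\in C_{N_a}(x)$ be $\pi$-elements. After conjugating the pro-$\pi$ subgroup $\langle x,y\rangle$ into $W$, we have $x\in aH$ and $y\in N_a\cap H$. Since $H$ has class at most $2$, the elements $x$ and $a$ act in the same way on $H/Z$ and on $Z$. The choice of $N_a$ gives first $y\in Z$ and then $y=1$. Hence $|C_{N_a}(x)|_\pi=1$, and (2) follows.
\end{proof}

We finish with the two examples mentioned in the introduction.

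\begin{example}\label{ex1}
Let $\pi=\rho=\{p\}$, and let $G$ be an infinite Cartesian power of a $p$-exceptional group $S$, such as $J_4$ for $p=3$ or $Th$ for $p=5$. The nontrivial $p$-elements of $S$ are all conjugate, so they are $p$-central. Hence every $p$-element of $G$ is $p$-central, and $G$ satisfies the conditions of Theorem \ref{main2}. Each open subgroup contains a copy of $S$, and so has nonabelian Sylow $p$-subgroups.
\end{example}

\begin{example}\label{ex2}
Suppose now that $\pi\not\subseteq\rho$ and $\rho\neq\varnothing$. Take $p\in\pi\setminus\rho$ and $q\in\rho$. For $k\geq1$ let $V_k$ be a faithful irreducible module for $\mathbb Z_p/p^k\mathbb Z_p$ over $\mathbb F_q$. Put $Q=\prod_kV_k$ and $G=Q\rtimes\mathbb Z_p$. If $x\in Q$, then $[G:C_G(x)]_\rho=1$. If $x\notin Q$, then $x$ acts without nontrivial fixed points on almost all $V_k$, so $|C_G(x)|_\rho=|C_Q(x)|$ is finite. On the other hand, every open subgroup $U$ contains an open subgroup of $Q$ and a nontrivial element $t\in\mathbb Z_p$. Then $t$ is a $\pi$-element for which $[U:C_U(t)]_\rho$ is infinite.
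\end{example}

\end{document}
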